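\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title{An $\Omega(\sqrt{\log n}/\log\log n)$ Lower Bound on Approximate Strong Equilibria of Undirected Network Design Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a network design game, each of $n$ players picks a path between two terminals, and the cost of an edge is split equally among its users. An outcome is an $\alpha$-approximate strong equilibrium if no coalition can cut the cost of each of its members by a factor greater than $\alpha$. Such outcomes are known to exist for $\alpha=O(\log n)$. It has been open whether a constant $\alpha$ suffices in undirected graphs, where the price of stability is far below logarithmic. We show that it does not. There are undirected games, on graphs of treewidth at most four, that require $\alpha=\Omega(\sqrt{\log n}/\log\log n)$. The smallest factor that guarantees existence is therefore $(\log n)^{\Theta(1)}$. The same construction gives a polylogarithmic lower bound for approximate Nash equilibria of undirected games with weighted players, and shows that the price of stability of these games is $n-O(1)$.
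\end{abstract}

\section{Introduction}

Network design games with fair cost sharing are due to Anshelevich et al.\,\cite{ADKTWR}. There are $n$ players and a graph with costs on its edges. Every player needs a path between her two terminals, and the users of an edge pay equal shares of its cost. These games have a potential function, so they always have a pure Nash equilibrium.

A Nash equilibrium is protected only against single players. This is a weak guarantee under cost sharing, since an edge that nobody can afford alone may be a bargain for a group. Aumann's \emph{strong equilibrium} \cite{Aumann} asks that no coalition can make all of its members better off. Epstein, Feldman and Mansour \cite{EFM} proved that strong equilibria exist when all players have the same terminals, and in certain series-parallel networks. In general they need not exist \cite{Albers,EFM}. Albers \cite{Albers} therefore studied \emph{$\alpha$-approximate} strong equilibria, in which a coalition deviates only if each member gains a factor greater than $\alpha$. She proved that they exist in every game, directed or undirected, for $\alpha=O(\log n)$. Hansen and Telelis \cite{HT} lowered the factor to the constant $e$ for facility location games.

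There is good reason to hope for a similar improvement in undirected graphs. A player in such a graph can walk over to the terminals of another player and follow that player's path, so an advantage enjoyed by one player is hard to deny to her neighbors. The effect on the \emph{price of stability}, the cost of the cheapest Nash equilibrium divided by the optimal cost, is large. It is $\Theta(\log n)$ in directed graphs \cite{ADKTWR}. In undirected graphs it is constant for broadcast games \cite{BFM}, and Mamageishvili \cite{Mam} has recently bounded it by $O((\log\log n)^2)$ for arbitrary terminal pairs. For approximate strong equilibria of undirected games, we know of no published improvement on Albers' bound, and of no published lower bound that grows with $n$.

The picture is similar for players with weights between $1$ and $w_{\max}$, who pay in proportion to their weights. Chen and Roughgarden \cite{CR} showed that pure Nash equilibria need not exist, that $O(\log w_{\max})$-approximate ones always do, and that a factor $\Omega(\log w_{\max}/\log\log w_{\max})$ can be necessary. The last construction is directed. For the price of stability of undirected weighted games, the best lower bound we know of is Albers' $\Omega(\log w_{\rm tot}/\log\log w_{\rm tot})$, where $w_{\rm tot}$ is the total weight \cite{Albers}.

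In this paper we construct undirected games without $\alpha$-approximate strong equilibria for $\alpha=\Omega(\sqrt{\log n}/\log\log n)$. This rules out a constant factor, and also any factor polynomial in $\log\log n$. It does not determine the exponent of $\log n$, which remains between $1/2$ and $1$. The proof uses only coalitions of identical players who move to a common path. Such a coalition acts like one weighted player, so we also obtain a lower bound of $\Omega(\sqrt{\log w_{\max}}/\log\log w_{\max})$ for approximate Nash equilibria of undirected weighted games. Finally, we show that the price of stability of undirected weighted games is $n-O(1)$, and linear in $w_{\rm tot}$ for bounded weights.

Our game is a feedback loop. When a group of \emph{drivers} uses a long highway, it starts a chain of reactions that makes the end of its own route too expensive. When the drivers stay away, the reactions are reversed and the route becomes attractive. Two difficulties arise. First, every reaction must be worth a factor $\alpha$ to the reacting players, so influence fades along the chain. We restore it with a recursive amplifier. Second, the edges that carry influence from one player to another can also be traveled by the wrong players, in either direction. We exclude such paths by separating the scales of the costs, and by two counting arguments. Some ingredients have precedents. Heavy players who drive lighter ones around a cycle appear in \cite{CR}, and the amplifier is a relative of the diamond graphs of Imase and Waxman \cite{IW}.

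\section{Preliminaries}

A \emph{network design game} consists of an undirected graph with edge costs $c_e>0$ and of $n$ players, each with two distinct terminal vertices. The strategies of a player are the simple paths between her terminals, and a \emph{profile} assigns a strategy to every player. The \emph{load} $k_e$ of an edge in a profile is the number of players who use it. The \emph{price} of an edge $e$ and of a path $Q$ are
\[
 \pi(e)=\frac{c_e}{\max\{k_e,1\}},\qquad \pi(Q)=\sum_{e\in Q}\pi(e).
\]
Every player pays the price of her path. The \emph{social cost} is the total cost of the edges in use.

Let $\alpha\ge1$. A deviation by a nonempty set of players is \emph{$\alpha$-improving} if each of them pays less than $1/\alpha$ times what she paid before. A profile without such a deviation is an \emph{$\alpha$-approximate strong equilibrium}.

In a \emph{weighted} game every player has a weight of at least $1$. The load of an edge is the total weight of its users, and a player pays her weight times the price of her path. A profile in which no single player has an $\alpha$-improving deviation is an \emph{$\alpha$-approximate Nash equilibrium}.

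The players of our unweighted game are partitioned into \emph{teams}, and all members of a team have the same terminals. We call a profile \emph{$\alpha$-stable} if there is no $\alpha$-improving deviation in which some members of one team switch to one common path. Every $\alpha$-approximate strong equilibrium is $\alpha$-stable. Stability will be used only through the next lemma.

\begin{lemma}\label{lem:basic}
Consider an $\alpha$-stable profile, a team of $w$ players, and a path $Q$ between their terminals. Let $\pi_w(Q)=\sum_{e\in Q}c_e/\max\{k_e,w\}$.
\begin{enumerate}
\item[(a)] Every member pays at most $\alpha\,\pi(Q)$.
\item[(b)] If some members do not play $Q$, then one of those members pays at most $\alpha\,\pi_w(Q)$.
\item[(c)] Every member pays at most $\alpha^2\,\pi_w(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A player who switches to $Q$ pays at most $\pi(Q)$, which gives (a). For (b), let all members who do not play $Q$ switch to it. No load on $Q$ decreases, and every load on $Q$ becomes at least $w$, so each of them pays at most $\pi_w(Q)$. For (c), some member pays at most $\alpha\,\pi_w(Q)$. This follows from (b) unless all members play $Q$, in which case they pay exactly $\pi_w(Q)$. Now apply (a) to the path of this member.
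\end{proof}

\section{The $\approx\sqrt{\log n}$ lower bound}

Our main result is the following.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that, for every sufficiently large $n$, some undirected network design game with $n$ players has no $\alpha$-approximate strong equilibrium for any
\[
 \alpha\le c\,\frac{\sqrt{\log n}}{\log\log n}.
\]
The graph of the game has treewidth at most four.
\end{theorem}

Fix a positive multiple $\alpha$ of $10$. We build a game $\Gamma_\alpha$ with $2^{O(\alpha^2\log^2\alpha)}$ players and show that it has no $\alpha$-stable profile. We first describe the game, and then determine which paths can occur in a stable profile. After that we reach a contradiction in two cases, according to whether the highway is used. The consequences for weighted players come last. No attempt is made to optimize the constants.

We use the following parameters. Let
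\[
 r=\alpha^{30},\qquad r'=\frac{r}{20\alpha^2},
\]
and let $d$ be the least integer with $(1+r'/r)^d\ge\alpha^{32}$. Since $\ln(1+r'/r)\ge 1/(21\alpha^2)$, we have $d\le672\,\alpha^2\ln\alpha+1\le\alpha^8$. For $0\le j\le d$ put
\begin{equation}\label{eq:par}
 \ell_j=r^j\alpha^{26},\qquad b_j=\alpha^{2(j-d-1)},\qquad w_j=\frac{\ell_j}{5\alpha b_j},
\end{equation}
and let $b_{d+1}=1$. The numbers $r'$ and $w_j$ are integers, $b_{j+1}=\alpha^2b_j$, and $w_j=\alpha^{28}w_{j-1}$. Finally, let
\[
 L=r\ell_d,\qquad W=\alpha^2L,\qquad M=r(r+r')^d .
\]
Then $W=r^{d+1}\alpha^{28}$, and the choice of $d$ and \eqref{eq:par} give
\begin{equation}\label{eq:MW}
 \alpha^4W\le M\le2\alpha^4W,\qquad 5\alpha w_d=W/r .
\end{equation}

\subsection{The game}

\paragraph{Tolls.}
An \emph{anchored path} with parameters $(C,A)$ is a path of $4\alpha$ edges, each of cost $C/(4\alpha)$. Each of its edges comes with a team of $A$ players, called \emph{anchors}, whose terminals are the ends of that edge. The inner vertices of the path are incident to no other edges and are terminals of no other players. Players who are not anchors are \emph{ordinary}. Let $N$ be the number of ordinary players, all of whom are specified below. A \emph{toll with fee $b$} is an anchored path with parameters $(2Nb,N)$. We will see that its price is about $b$, however many ordinary players use it.

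\paragraph{Blocks.}
A \emph{$j$-block} is a graph with two distinguished vertices, its \emph{poles}, and a distinguished path of cost $\ell_j$ between them, its \emph{spine}.

A $0$-block, or \emph{leaf}, is a path of three edges and is its own spine. Its \emph{middle edge} costs $\alpha^{20}$. Each of the other two edges, called \emph{margins}, costs $(\alpha^{26}-\alpha^{20})/2\ge\alpha^{25}$.

For $1\le j\le d$, a $j$-block is built from $r+r'$ copies of the $(j-1)$-block, its \emph{children}, joined in series at their poles. Let $p$ be the first vertex of this chain, $q$ the vertex after the first $r$ children, and $q'$ the last vertex. We close the chain into a ring by a toll with fee $b_j$ between $p$ and $q'$, and we add a team of $w_j$ \emph{relays of level $j$} with terminals $p$ and $q'$. The poles of the block are $p$ and $q$, and its spine consists of the spines of the first $r$ children. The spines of the last $r'$ children form the \emph{tail}, a path from $q$ to $q'$ of cost
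\begin{equation}\label{eq:tail}
 r'\ell_{j-1}=\frac{\ell_j}{20\alpha^2}=w_j\cdot\frac{b_j}{4\alpha}.
\end{equation}
To \emph{cross} a block means to travel from one pole to the other inside it.

\paragraph{The highway and the drivers.}
The \emph{highway} consists of $r$ copies of the $d$-block in series, from a vertex $s$ to a vertex $h$. It contains $M$ leaves, and the spines of its $d$-blocks form an $s$-$h$ path of cost $L$. The \emph{gate} is an anchored path with parameters $(\alpha^2W,W)$ from $h$ to a new vertex $t$. There is a team of $W$ \emph{drivers} with terminals $s$ and $t$, and a toll with fee $1$ between $s$ and $t$.

\paragraph{Sensors and messengers.}
Let $x_i$ and $y_i$ be the ends of the middle edge of leaf $i$, for $i=1,\dots,M$. We add two vertices $u_i$ and $z_i$, and the following \emph{detour} from $x_i$ to $y_i$:
\[
 x_i\ \xrightarrow{\ \text{wall}\ }\ u_i\ \xrightarrow{\ g_i\ }\ z_i\ \xrightarrow{\ f_i\ }\ h\ \xrightarrow{\ \text{wall}\ }\ y_i .
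\]
The arrows only show the order of the parts; all edges are undirected. A \emph{wall} is a toll with fee $\alpha^4$, the edge $g_i$ costs $\alpha^{17}$, and the edge $f_i$ costs $\alpha^{10}$. Detours are not counted as parts of the blocks or of the highway. Leaf $i$ has a team of $\alpha^{14}$ \emph{sensors} with terminals $x_i$ and $y_i$. It also has one \emph{messenger}, a team by herself, with terminals $z_i$ and $t$. These two vertices are joined by a \emph{messenger toll} with fee $\alpha^8$. The \emph{direct path} of messenger $i$ consists of $f_i$ and the gate.

\medskip
This completes $\Gamma_\alpha$. The intended behavior is as follows. If the drivers take the highway, then relays find their spines cheap and leave their tolls, level by level. In doing so they make their tails cheap as well. Almost all leaves become cheap, so sensors take their middle edges, messengers lose their partners on the edges $f_i$, and the gate is nearly deserted. If the drivers stay on their toll, the highway empties, sensors take their detours, and all messengers pass through the gate. The tails are what makes the messengers far more numerous than the drivers.

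\subsection{Paths in a stable profile}

Suppose that $\Gamma_\alpha$ has an $\alpha$-stable profile, and fix it until the end of Section~\ref{sec:unused}.

\begin{lemma}\label{lem:anchor}
Every anchor plays her own edge. Hence a toll with fee $b$ has price between $b$ and $2b$, and the gate has price $\alpha^2W/(W+X)\le\alpha^2$, where $X$ is the number of ordinary players on it.
\end{lemma}

\begin{proof}
Consider an anchored path with $A$ anchors per edge and edges of cost $\gamma$. Let $D_e$ be the number of anchors of edge $e$ who do not play $e$. Each of them uses all other edges of the path. Let $D=\sum_eD_e$, and let $X$ count the users of the path other than its own anchors. Each of these uses the whole path. With $K=X+A+D$, the load of $e$ is
\[
 k_e=X+(A-D_e)+(D-D_e)=K-2D_e .
\]
Thus $K-2A\le k_e\le K$, and so $\max\{k_e,A\}\ge K/3$. Every anchor of $e$ who avoids $e$ pays at least $(4\alpha-1)\gamma/K$. If there is such an anchor, Lemma~\ref{lem:basic}(b) gives one who pays at most $3\alpha\gamma/K$, a contradiction.

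So an anchored path with parameters $(C,A)$ has price $C/(A+X)$, where $X\le N$ counts its ordinary users. The stated prices follow.
\end{proof}

From now on we speak only of ordinary players. For a sensor team and its detour $Q$ we have
\begin{equation}\label{eq:detour}
 \pi_{\alpha^{14}}(Q)\le4\alpha^4+\frac{\alpha^{17}+\alpha^{10}}{\alpha^{14}}\le5\alpha^4 .
\end{equation}
We apply Lemma~\ref{lem:basic}(c) to the sensors, and Lemma~\ref{lem:basic}(a) to every other player and her own toll. This gives the following upper bounds on payments:
\begin{equation}\label{eq:budget}
 \text{relay of level $j$: } 2\alpha b_j,\qquad \text{driver: } 2\alpha,\qquad \text{sensor: } 5\alpha^6,\qquad \text{messenger: } 2\alpha^9 .
\end{equation}
In particular, nobody pays more than $2\alpha^9$. Relays and drivers use no wall, and only messengers use messenger tolls.

\begin{lemma}\label{lem:relay}
Every relay either plays the toll of her block or crosses all children of her block, and she uses no edge outside it. Every driver either plays the drivers' toll or runs along the highway from $s$ to $h$ and then through the gate.
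\end{lemma}

\begin{proof}
A relay of level $j$ pays less than $b_{j+1}$, so she uses no toll with fee at least $b_{j+1}$. Delete all these tolls and replace every $j$-block by an edge between its poles. What remains is a tree. Hence a simple path between two vertices of a $j$-block that avoids these tolls stays in the block. The block is a ring, so there are only the two stated possibilities.

Once the walls and messenger tolls are deleted, the edges $f_i$ and $g_i$ form pendant paths at $h$. The rest of the graph is a ring made of the highway, the gate and the drivers' toll. This proves the claim about drivers.
\end{proof}

Messengers and sensors can afford walls, so their payments alone do not confine them. We show instead that a player who strays needs the help of more straying players than there can be.

\begin{lemma}\label{lem:messenger}
Messenger $i$ plays her own toll, or her direct path, or a path that consists of $f_i$, a path along the highway from $h$ to $s$, and the drivers' toll.
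\end{lemma}

\begin{proof}
Call a messenger \emph{stray} if she uses a wall or the toll of another messenger. A messenger who is not stray has one of the three stated paths, so it suffices to show that nobody is stray.

Suppose that messenger $i$ is stray. She pays at least $\alpha^4$. Lemma~\ref{lem:basic}(a), applied to her direct path, gives $\pi(f_i)\ge\alpha^3-\alpha^2\ge\alpha^3/2$. Therefore
\[
 k_{f_i}\le2\alpha^7 .
\]
She does not use her own toll, since it joins her terminals, so she uses $g_i$ or $f_i$. Any other player who reaches $z_i$ must use two of the following three: $g_i$, $f_i$, and the toll of $i$.

If $g_i$ is in use, then its price is at most $2\alpha^9$, so its load is at least $\alpha^8/2$. At least $\alpha^8/2-2\alpha^7-1\ge2$ of its users are players other than $i$ who continue on the toll of $i$. If $g_i$ is not in use, then $f_i$ is, and its load is at least $\alpha^{10}/(2\alpha^9)\ge5$. All its users except $i$ continue on the toll of $i$.

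In both cases at least two other players use the toll of $i$, and they are stray messengers. A messenger uses at most one messenger toll, because all of them end at her terminal $t$. So the number of stray messengers is at least twice itself, and is zero.
\end{proof}

\begin{lemma}\label{lem:sensor}
Every sensor plays the middle edge or the detour of her own leaf.
\end{lemma}

\begin{proof}
Call a sensor \emph{stray} if she plays another path, and let $J$ be the set of leaves that have a stray sensor.

Take $i\in J$ and a stray sensor of leaf $i$. She uses a margin of leaf $i$. Otherwise her path would begin with the wall at $x_i$ and end with the wall at $y_i$. As she uses no messenger toll, the first wall is followed by $g_i$ and $f_i$, which lead to $h$. The second wall starts at $h$, so her simple path would be the detour.

Let $e$ be a margin of leaf $i$ that she uses, and let $m$ be the middle edge. She pays at least $\alpha^{25}/k_e$, so \eqref{eq:budget} gives $k_e\ge\alpha^{19}/5$. She also pays at most $\alpha\,\pi(m)=\alpha^{21}/\max\{k_m,1\}$, so $k_m\le\alpha^{-4}k_e$. Let $v\in\{x_i,y_i\}$ be the common end of $e$ and $m$. Every user of $e$ who is not a sensor of leaf $i$ passes through $v$, and uses either $m$ or the wall at $v$. Thus at least
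\[
 k_e-\alpha^{-4}k_e-\alpha^{14}\ \ge\ \alpha^{19}/10-\alpha^{14}\ >\ \alpha^{17}
\]
players who are not sensors of leaf $i$ use a wall of leaf $i$. By \eqref{eq:budget} and Lemma~\ref{lem:messenger}, only sensors use walls. These players are therefore stray sensors.

So there are at least $\alpha^{17}|J|$ pairs consisting of a stray sensor and a wall that she uses. On the other hand, there are at most $\alpha^{14}|J|$ stray sensors, and by \eqref{eq:budget} each uses at most $5\alpha^2$ walls. Since $5\alpha^{16}<\alpha^{17}$, the set $J$ is empty.
\end{proof}

Each leaf lies in exactly one block of each level. By Lemmas~\ref{lem:relay} and~\ref{lem:sensor}, the sensors and the relays of levels at most $j$ together put a load of at most
\begin{equation}\label{eq:load}
 \alpha^{14}+w_1+\dots+w_j\le2w_j\qquad(1\le j\le d)
\end{equation}
on any edge of a leaf. The next lemma shows that a lightly loaded block is expensive to cross, even with the help of its tolls. It does not use stability.

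\begin{lemma}\label{lem:cross}
Let $K\ge5\alpha w_j$. Suppose that all edges of the leaves of a $j$-block have load at most $K$, and that every toll in the block has price at least its fee. Then every path that crosses the block has price at least $\ell_j/K$.
\end{lemma}

\begin{proof}
This is clear for a leaf. For $j\ge1$, a crossing path may use the toll of the block, whose price is at least $b_j=\ell_j/(5\alpha w_j)\ge\ell_j/K$. Otherwise it crosses the first $r$ children, and by induction its price is at least $r\ell_{j-1}/K=\ell_j/K$.
\end{proof}

We say that the highway is \emph{used} if some driver or messenger uses one of its edges. By Lemmas~\ref{lem:relay} and~\ref{lem:messenger}, such a player crosses all $r$ of its $d$-blocks.

\subsection{Case the highway is used}

Call a $j$-block \emph{cheap} if it can be crossed by a path of price at most $b_j/(4\alpha)$. We first show that almost all children of a cheap block are cheap, including those that carry its tail.

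\begin{lemma}\label{lem:cheap}
For $1\le j\le d$, at most $8\alpha^4$ children of a cheap $j$-block are not cheap.
\end{lemma}

\begin{proof}
A crossing path of price at most $b_j/(4\alpha)$ avoids the toll of the block, so it runs through the first $r$ children. Appending the tail gives a path $Q$ between the terminals of the relays. By \eqref{eq:tail}, $\pi_{w_j}(Q)\le b_j/(2\alpha)$. If all relays of the block played its toll, each would pay at least $b_j$, contradicting Lemma~\ref{lem:basic}(b).

By Lemma~\ref{lem:relay}, some relay therefore crosses all children. She pays at most $2\alpha b_j=2\alpha^3b_{j-1}$ in total, and more than $b_{j-1}/(4\alpha)$ in each child that is not cheap.
\end{proof}

\begin{lemma}\label{lem:used}
The highway is not used.
\end{lemma}

\begin{proof}
Suppose that it is, and let $\varphi_j$ be the fraction of $j$-blocks that are not cheap. Some player crosses all $d$-blocks and pays at most $2\alpha^9$. Each of them that is not cheap costs her more than $b_d/(4\alpha)=1/(4\alpha^3)$. Hence $\varphi_d\le8\alpha^{12}/r$. Lemma~\ref{lem:cheap} gives $\varphi_{j-1}\le\varphi_j+8\alpha^4/r$, and so
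\[
 \varphi_0\le\frac{8\alpha^{12}+8\alpha^4d}{r}\le16\alpha^{-18}.
\]
By \eqref{eq:MW}, at most $32\alpha^{-14}W$ leaves are not cheap.

Let leaf $i$ be cheap. Its middle edge has price less than $1$, so its sensors pay less than $\alpha$, and none of them plays the detour. By Lemmas~\ref{lem:relay}--\ref{lem:sensor}, nobody but messenger $i$ can then be on $f_i$. She would pay $\alpha^{10}>2\alpha^9$ there, so she plays her toll. Thus
\begin{equation}\label{eq:few}
 \text{at most $32\alpha^{-14}W$ messengers do not play their own tolls.}
\end{equation}

Only drivers and messengers can be on the gate, so it has at most $2W$ ordinary users. Its price is then at least $\alpha^2/3>2\alpha$, which no driver can afford. Hence all drivers play their toll, and the highway is used by a messenger.

By \eqref{eq:load}, \eqref{eq:few} and \eqref{eq:MW}, every edge of a leaf has load at most
\[
 32\alpha^{-14}W+2w_d\le K,\qquad\text{where } K=\alpha^{-12}W\ge5\alpha w_d .
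\]
By Lemma~\ref{lem:cross}, the messenger on the highway pays at least $r\ell_d/K=L/K=\alpha^{10}$. This contradicts \eqref{eq:budget}.
\end{proof}

\subsection{Case the highway is not used}\label{sec:unused}

\begin{lemma}\label{lem:unused}
If the highway is not used, then the drivers have an $\alpha$-improving deviation to a common path.
\end{lemma}

\begin{proof}
We first show that all relays play their tolls, by downward induction on the level $j$. Assume this for all levels above $j$. By \eqref{eq:load}, every edge of a leaf has load at most $2w_j$, and $2w_j\ge5\alpha w_{j-1}$. A relay of level $j$ who does not play her toll crosses at least $r$ children of her block. By Lemma~\ref{lem:cross} she pays at least
\[
 \frac{r\ell_{j-1}}{2w_j}=\frac{\ell_j}{2w_j}=\frac52\,\alpha b_j ,
\]
contradicting \eqref{eq:budget}. This completes the induction.

A middle edge can now be used only by its own sensors, so its price is at least $\alpha^{20}/\alpha^{14}=\alpha^6$. If some sensors played it, then by Lemma~\ref{lem:sensor}, Lemma~\ref{lem:basic}(b) and \eqref{eq:detour} one of them would pay at most $5\alpha^5<\alpha^6$. So all sensors play their detours, and $\pi(f_i)\le\alpha^{-4}$ for every $i$.

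The direct path of a messenger therefore has price at most $\alpha^{-4}+\alpha^2$. She pays at most $2\alpha^3$, so she does not play her toll. She does not use the highway either, so by Lemma~\ref{lem:messenger} she plays her direct path. Thus all $M$ messengers are on the gate, and by \eqref{eq:MW} its price is at most $\alpha^2W/M\le\alpha^{-2}$.

All drivers play their toll and pay at least $1$. If they switch together to the spines of the $d$-blocks followed by the gate, each of them pays at most
\[
 L/W+\alpha^{-2}=2\alpha^{-2}<1/\alpha .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:used} and~\ref{lem:unused}, $\Gamma_\alpha$ has no $\alpha$-stable profile. So it has no $\alpha'$-approximate strong equilibrium for any $\alpha'\le\alpha$.

There are at most $M$ blocks of each level, and every ordinary team has at most $M$ members. Hence $N=O(dM^2)$. There are $O(dM)$ anchored paths, with at most $4\alpha N$ anchors each. Since $M\le(2r)^{d+1}$, the total number of players is
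\begin{equation}\label{eq:size}
 \alpha^{O(d)}=2^{O(\alpha^2\log^2\alpha)} .
\end{equation}
Given a large $n$, we can thus choose a multiple $\alpha$ of $10$ with $\alpha=\Omega(\sqrt{\log n}/\log\log n)$ for which $\Gamma_\alpha$ has at most $n$ players. We give the remaining players the two ends of a new pendant edge as terminals, which affects nobody else.

Finally, the highway is a series-parallel graph. After $h$ and $t$ are deleted, the graph consists of a subgraph of the highway together with pendant or isolated paths, and has treewidth at most two. The whole graph therefore has treewidth at most four.
\end{proof}

\subsection{Weighted players}

Let $\widehat\Gamma_\alpha$ be the weighted game obtained from $\Gamma_\alpha$ by replacing every team with one player whose weight is the size of the team.

\begin{theorem}\label{thm:weighted}
The game $\widehat\Gamma_\alpha$ has no $\alpha$-approximate Nash equilibrium. Hence undirected weighted games can require $\alpha=\Omega(\sqrt{\log w_{\max}}/\log\log w_{\max})$.
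\end{theorem}

\begin{proof}
A profile of $\widehat\Gamma_\alpha$ defines a profile of $\Gamma_\alpha$ with the same loads, in which every team stays together. This profile is not $\alpha$-stable, so some members of a team gain a factor greater than $\alpha$ by switching to a path $Q$. If the whole team switches, the price of $Q$ is no higher. So the corresponding weighted player gains a factor greater than $\alpha$. The bound in terms of $w_{\max}$ follows from \eqref{eq:size}.
\end{proof}

In a Nash equilibrium of a weighted game, no player pays more than the full cost of her path in an optimal profile. The price of stability of a game that has an equilibrium is therefore at most $n$. The next theorem shows that this is tight up to an additive constant, and that allowing a fixed approximation factor does not help. It uses the familiar device of attaching a subgame that has no equilibrium on its own (see, e.g., \cite{ADTW}).

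\begin{theorem}\label{thm:pos}
For every $\alpha\ge1$ there is a constant $n_0$ with the following property. For every sufficiently large $n$, some undirected weighted game with $n$ players and weights at most $n_0$ has an exact Nash equilibrium, but each of its $\alpha$-approximate Nash equilibria costs at least $n-n_0$ times the optimum.
\end{theorem}

\begin{proof}
We may assume that $\alpha$ is a multiple of $10$. Let $m\ge2\alpha^3N$, and let $C$ be large compared with $m$ and with all costs and weights of $\widehat\Gamma_\alpha$. We add two vertices $o$ and $o'$, edges $os$ and $to'$ of cost $C$ each, and an edge $oo'$ of cost $2C/m+1$. We also add $m$ \emph{new} players of weight $1$ with terminals $o$ and $o'$.

A strategy that contains one edge of cost $C$ contains both. If neither is used, the old players play $\widehat\Gamma_\alpha$ undisturbed. By Theorem~\ref{thm:weighted}, every $\alpha$-approximate Nash equilibrium thus costs at least $2C$. The optimum is at most $2C/m+1$ plus the cost of all old edges. For large $C$ the ratio is at least $m-1$, and $n-m$ depends only on $\alpha$.

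It remains to exhibit an exact equilibrium. Let anchors play their edges, relays and the driver their tolls, sensors their detours, and messengers their direct paths. The new players take $os$, the drivers' toll, and $to'$. The drivers' toll now has price at most $2N/m\le\alpha^{-3}$. So a new player does not gain by switching to $oo'$, and for large $C$ no old player gains from a path through $oo'$.

An anchor who leaves her edge uses $4\alpha-1$ other edges of her anchored path, each at no less than half of her present price. So she does not gain. When any other player deviates, every toll except the drivers' keeps a price of at least its fee. Moreover, every edge of a leaf then has load at most her own weight, so Lemma~\ref{lem:cross} applies. We compare prices for each type of player.
\begin{itemize}
\item For the driver or a new player, an old $s$-$t$ path other than the drivers' toll uses a wall or runs along the whole highway. Its price is at least $L/W=\alpha^{-2}>\alpha^{-3}$.
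\item A messenger has price at most $\alpha^{-4}+\alpha^{-2}<1$. Any other path uses a wall or a messenger toll, or runs along the whole highway at price at least $L/(5\alpha w_d)=\alpha^{28}$.
\item A sensor has price at most $5\alpha^4$. As in the proof of Lemma~\ref{lem:sensor}, any other path uses a messenger toll or an edge of her own leaf, and so has price at least $\alpha^6$.
\item A relay of level $j$ has price at most $2b_j$. Any other path inside her block has price at least $\ell_j/w_j=5\alpha b_j$. A path that leaves the block uses a toll with fee at least $b_{j+1}$. If it uses such a toll other than the drivers' toll, its price is at least $\alpha^2b_j$. Otherwise it goes around the ring formed by the highway, the gate and the drivers' toll. It then crosses $r-1$ of the $d$-blocks, each at price at least $\ell_d/(5\alpha w_d)=b_d\ge b_j$.
\end{itemize}
So no player can improve.
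\end{proof}

The total weight in Theorem~\ref{thm:pos} is $n+O(1)$ for fixed $\alpha$, so the ratio is also linear in $w_{\rm tot}$. This is consistent with the logarithmic upper bounds of \cite{CR}, which concern approximation factors of order at least $\log w_{\max}$.

\section{Conclusion}

We have shown that undirected network design games can need a polylogarithmic approximation factor before any outcome is stable against coalitions. The same holds for single weighted players. The right exponent of $\log n$ lies between $1/2$ and $1$, and finding it is open. In our construction the square root has one source. A relay must prefer each of her two routes by a factor $\alpha$ in the corresponding state, so a tail is only a $\Theta(1/\alpha^2)$ fraction of a spine, and about $\alpha^2\log\alpha$ levels are needed. Our games have many different sinks and are not planar. We do not know whether a constant factor suffices for strong equilibria of undirected games with a single sink, or of planar games.

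\end{document}
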